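\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Bry}{\operatorname{Bry}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\begin{document}

\title[4d steady solitons and their tip curvature]{Positively curved noncollapsed 4d steady solitons are determined by their curvature at the tip}
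\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete, $\kappa$-noncollapsed, four-dimensional gradient steady Ricci soliton with positive curvature operator is determined by the eigenvalues of its Ricci tensor at the critical point of the potential. In particular, Lai's soliton with a prescribed eigenvalue ratio is unique.
\end{abstract}

\maketitle

\section{Introduction and main results}

A gradient steady Ricci soliton is a Riemannian manifold $(M,g)$ with a function $f$ such that
\[
 \Ric=\nabla^2 f .
\]
Pulling $g$ back by the flow of $-\nabla f$ gives an eternal Ricci flow, called the canonical flow. Noncollapsed steady solitons are the natural candidates for models of Type II singularities.

Let $\mathcal S$ be the set of isometry classes of complete, connected, four-dimensional gradient steady solitons that have positive curvature operator, are $\kappa$-noncollapsed on all scales for some $\kappa>0$, and are scaled so that $R+|\nabla f|^2=1$. It contains the Bryant soliton. For every $\alpha\in(0,1)$, Lai \cite{Lai} constructed a $\Z_2\times O(3)$-symmetric member of $\mathcal S$ whose Ricci eigenvalues at the critical point of $f$ are in the ratio $\alpha:1:1:1$. Her solitons are subsequential limits of expanders, and the construction does not say whether $\alpha$ determines the limit.

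Fang \cite{F1,F2} and Deng \cite{Deng} recently classified $\mathcal S$ by an invariant at infinity. Every member is $\Z_2\times O(3)$-symmetric, and $f$ has a unique critical point $o$, the \emph{tip}. We normalize $f(o)=0$. The non-Bryant members form a family $g_D$, $D\in\R$, indexed by an asymptotic \emph{phase} (Theorem~\ref{thm:fang}). The Ricci eigenvalues at the tip are
\[
 \Big(\eta,\ \frac{1-\eta}3,\ \frac{1-\eta}3,\ \frac{1-\eta}3\Big),\qquad 0<\eta\le\frac14 .
\]
This classification does not decide whether different phases can have the same $\eta$. We prove that they cannot.

\begin{theorem}[Uniqueness]\label{thm:main}
Two solitons in $\mathcal S$ with the same Ricci eigenvalues at the tip are isometric. The map $\eta:\mathcal S\to(0,\frac14]$ is a homeomorphism for the topology of smooth convergence based at the tip.
\end{theorem}

\begin{corollary}
For each $\alpha\in(0,1)$, the four-dimensional soliton of \cite{Lai} with eigenvalue ratio $\alpha$ is unique up to scaling and isometry. It does not depend on the choices made in its construction.
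\end{corollary}

Theorem~\ref{thm:main} is a consequence of the following monotonicity. Let $R_D(s)$ be the scalar curvature of $g_D$ at the two points of $\{f=s\}$ fixed by $O(3)$.

\begin{theorem}[Monotonicity in the phase]\label{thm:monotone}
The function $D\mapsto\eta(g_D)$ is strictly decreasing. For every $s>0$, the function $D\mapsto R_D(s)$ is strictly increasing.
\end{theorem}

The corresponding question for translators of mean curvature flow in $\R^4$ was studied by Choi, Haslhofer and Hershkovits \cite{CHH1,CHH2}. There the difference of two solutions obeys a scalar maximum principle, and our main task is to find a substitute for it.

Brendle \cite{Bre} constructed barriers for rotationally symmetric Ricci flows by treating the squared slope of the radius as a function of the radius. Ma, Mahmoudian and \v{S}e\v{s}um \cite{MMS} and Han, Hebbar and \v{S}e\v{s}um \cite{HHS} used the same equation, with error terms, on the level sets of a steady soliton. We show that a corrected slope function satisfies an \emph{exact} scalar elliptic equation. (A reduction of this kind is known for the mass function of spherically symmetric Einstein--scalar fields.) The equation degenerates on the mirror of the $\Z_2$-symmetry, and the maximum principle fails there. We recover it for the conjugate function of a solution of the linearized equation, by means of an explicit supersolution that exists because the curvature is positive. Our proof takes as input the classification in \cite{F2} and the asymptotics in \cite{MMS,HHS}.

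\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:setting} states the results that we use. In Section~\ref{sec:equation} we derive the exact equation. In Section~\ref{sec:infinity} we estimate its coefficients and construct barriers away from the mirror. Section~\ref{sec:modes} shows that only two modes of a difference of solutions can dominate at infinity, and that the faster one keeps its sign. In Section~\ref{sec:linear} we prove that this sign propagates to the tip for the linearized equation. Section~\ref{sec:proof} proves the theorems; a Baire category argument makes it unnecessary to know that the asymptotics are uniform in $D$. Appendix~\ref{app:barrier} constructs the barriers on the Bryant soliton, and Appendix~\ref{app:aux} contains two auxiliary lemmas.

\section{Setting and Preliminaries}\label{sec:setting}

\begin{theorem}[{\cite[Theorem~1.1]{F1}, \cite[Theorems~1.2, 1.3 and Proposition~1.4]{F2}; see also \cite{Deng}}]\label{thm:fang}
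Every soliton in $\mathcal S$ is invariant, together with its potential, under the standard action of $\Z_2\times O(3)$ on $\R\oplus\R^3$. The potential is proper and its only critical point is the origin $o$. The Ricci eigenvalue $\eta$ at $o$ in the direction $\R\oplus0$ lies in $(0,\frac14]$, and equals $\frac14$ exactly for the Bryant soliton $\Bry^4$.

For a non-Bryant soliton, let $4\pi U(s)^2$ be the area of the sphere in $\{f=s\}$ fixed by $\Z_2$. Then the limit
\begin{equation}\label{eq:phase}
 D=\lim_{s\to\infty}\Big(\frac{s}{U(s)^2-2s}-\log s-\frac32\log\log s\Big)
\end{equation}
exists and defines a homeomorphism from $\mathcal S\setminus\{\Bry^4\}$ onto $\R$. Moreover $g_D\to\Bry^4$ as $D\to-\infty$, and $g_D\to\Bry^3\times\R$ as $D\to\infty$.
\end{theorem}

From now on $g=g_D$. Write $g=h+F^2g_{\sph^2}$, where $h$ is a metric on a half-plane, the \emph{base}. Its boundary $\{F=0\}$ is the \emph{axis}, and the ray fixed by $\Z_2$ is the \emph{equator}. Invariant functions live on a quadrant bounded by the equator and half of the axis. For functions and tensors on the base, $\nabla$, $\Delta$ and $\dv$ refer to $h$. Positivity of the curvature gives
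\[
 K>0,\qquad A:=-F^{-1}\nabla^2F>0,\qquad |\nabla F|<1\ \text{ where }F>0,
\]
where $K$ is the Gauss curvature of $h$.

The level set $\{f=s\}$ has the metric $dz^2+F(z,s)^2g_{\sph^2}$, with $z\ge0$ on the quadrant and $z=0$ on the equator. It is positively curved by the Gauss equation, so $F_{zz}<0$ where $F>0$. We put $\tau=\log s$. The letters $c,C$ denote positive constants, which may depend on $g$ unless we say otherwise.

\begin{proposition}[\cite{MMS,HHS,F2}]\label{prop:known}
The following hold for large $s$.
\begin{enumerate}
\item $|\nabla^j\Rm|\le C_jR^{1+j/2}$, $\ c/s\le R\le C\tau/s$, and $RF^2\le C$.
\item Along any divergent sequence of points, the canonical flows rescaled by $R$ subconverge smoothly to $\sph^2\times\R^2$ or $\Bry^3\times\R$. On the equator the limit is the former and $sR\to1$. On the axis it is the latter, based at the tip, and $sR/\tau\to1$.
\item $F^2=2s-\frac{z^2-2s}{2\tau}+o(s/\tau)$ uniformly for bounded $z/\sqrt s$. Also $F^2\ge s$ for $z\le\sqrt{s\tau}$, and $z\le C\sqrt{s\tau}$ on the whole level set.
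\item There are functions $E^{\rm orb}\ge0$ and $0\le E^{\rm rad}\le CF^{-4}$ such that, at fixed $z$,
\[
 (F^2)_s=2-2FF_{zz}+2F_z^2+2E^{\rm orb}+4FF_z\int_0^z\frac{F_z^2}{F^2}-2FF_z\int_0^zE^{\rm rad}.
\]
Along integral curves of $\nabla f$ we have $dz/ds=\int_0^z(-2F_{zz}/F+E^{\rm rad})$.
\item $F^2F_z^2\le C\tau^{-1}(U^2-F^2+s/\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1)--(4) see \cite[Propositions~2.3, 3.1, 3.2, 3.8, 6.2--6.4 and Lemmas~3.4, 3.5, 3.7]{HHS} and \cite[Lemma~2.2 and (2.9)]{F2}.

For (5) put $k^2=\tau/100$. By (3), $U(s')/\sqrt{2s'}\le1+k^{-2}/100$ for all $s'\ge s$. Hence \cite[Proposition~3.10]{HHS} gives $F_z^2\le\psi_k(F/\sqrt{2s})$ where $F\ge C\sqrt{s/\tau}$. Here $\psi_k$ is the barrier of \cite[Definition~2.6]{Bre}. It satisfies $\psi_k(\xi)\le 2k^{-2}\xi^{-2}$ for $\xi\ge C/k$, and $\psi_k(\xi)\le k^{-2}(\xi^{-2}-1)+Ck^{-4}$ for $\xi\ge\frac1{10}$. This proves (5) where $F\ge C\sqrt{s/\tau}$. Elsewhere use $|F_z|\le1$.
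\end{proof}

Isometries subconverge under smooth convergence, so all limits in this paper are taken equivariantly.

\section{An exact equation for the slope function}\label{sec:equation}

Put $\sigma=\log F$, $\varphi=f+2\sigma$ and $V=1+2e^{-2\sigma}$. The soliton equation and $\Delta_gf+|\nabla f|^2=1$ become
\begin{equation}\label{eq:base}
 \nabla^2\varphi=Kh-2\,d\sigma\otimes d\sigma,\qquad
 \Delta\sigma+\langle\nabla\varphi,\nabla\sigma\rangle=e^{-2\sigma},\qquad
 \Delta\varphi+|\nabla\varphi|^2=V .
\end{equation}
We use $s=f$ and $r=F$ as coordinates. They identify the quadrant with
\[
 \Omega=\{s\ge0,\ 0\le r\le U(s)\}.
\]
Since $F_{zz}<0$ on the equator and $\nabla^2f>0$ at $o$, the map $(f,F)$ has a nondegenerate fold along the equator. By Whitney's theorem on even functions, smooth invariant functions are exactly the functions of $(s,r^2)$ that are smooth up to $\partial\Omega$. Smoothness and $C^j$ norms on $\Omega$ refer to these variables. Set
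\begin{gather*}
 \ga=|\nabla f|^2,\qquad \gb=\langle\nabla f,\nabla F\rangle,\qquad \gc=|\nabla F|^2=F_z^2+\gb^2/\ga,\\
 P=|\nabla\varphi|^2,\qquad B=\langle\nabla\varphi,\nabla\sigma\rangle,\qquad\gamma=|\nabla\sigma|,\qquad J=\sqrt{P\gamma^2-B^2}=\sqrt{\ga}\,|F_z|/r .
\end{gather*}
Note that $\gb/r$ is the Ricci eigenvalue tangent to the orbits, so $\gb$, $B$ and $\gamma$ are positive off the axis. The corrected slope function is
\[
 \Psi=|\nabla F|^2-F^2K=1-\tfrac12r^2W,\qquad W:=2K+2\,\frac{1-|\nabla F|^2}{F^2}.
\]
The curvature quantity $W$ is smooth on $\Omega$.

\begin{proposition}\label{prop:pde}
We have $\Psi_s=r^2K>0$,
\begin{equation}\label{eq:abc}
 \ga=1-\frac{2(1-\Psi)}{r^2}+\frac{2\Psi_r}r,\qquad
 \gb=\frac{1-\Psi-\Psi_s}r-\frac{\Psi_r}2,\qquad \gc=\Psi+\Psi_s,
\end{equation}
and, with these coefficients,
\begin{equation}\label{eq:pde}
 \mathcal N[\Psi]:=\ga\Psi_{ss}+2\gb\Psi_{sr}+\gc\Psi_{rr}+\Big(1+\frac{\Psi_r}r\Big)\Psi_s-\frac{\Psi_r^2}2+\frac{(1-\Psi)(r\Psi_r+2\Psi)}{r^2}=0 .
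\end{equation}
The linearization $\LL$ of $\mathcal N$ at $\Psi$ satisfies
\begin{equation}\label{eq:div}
 \LL(\Psi_sv)=\Psi_s\,\Gamma^{-1}\dv(\Gamma\nabla v),\qquad \Gamma:=e^\varphi K^2J^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:base}, $dP=2K\,d\varphi-4B\,d\sigma$ and $2K-2\gamma^2=V-P$. So in the coordinates $(\varphi,\sigma)$,
\begin{equation}\label{eq:P}
 P_\varphi=2K,\qquad B=-\tfrac14P_\sigma,\qquad\gamma^2=\tfrac12(P_\varphi+P-V).
\end{equation}
The last identity says that $P=1+2(1+\Psi)/r^2$. Since $\partial_s=\partial_\varphi$ and $r\partial_r=\partial_\sigma+2\partial_\varphi$, we obtain $\Psi_s=r^2K$ and \eqref{eq:abc}.

The area form of $h$ is $J^{-1}d\varphi\,d\sigma$, so the third equation in \eqref{eq:base} reads
\[
 \mathcal E:=\partial_\varphi(e^\varphi P/J)+\partial_\sigma(e^\varphi B/J)-e^\varphi V/J=0 .
\]
Regard $B,\gamma,J$ as functions of $P$ and its first derivatives through \eqref{eq:P}. Expanding gives, for an arbitrary function $P$,
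\[
 -\frac{4J^3}{e^\varphi P}\,\mathcal E=PP_{\varphi\varphi}+2BP_{\varphi\sigma}+\gamma^2P_{\sigma\sigma}+(P+2\gamma^2)P_\varphi-8\gamma^4-4B^2-V_\sigma B .
\]
The second order operator here is $\ga\partial_s^2+2\gb\partial_s\partial_r+\gc\partial_r^2+\gc r^{-1}\partial_r$. Substituting $P=1+2(1+\Psi)/r^2$ turns the right side into $2r^{-2}\mathcal N[\Psi]$. This proves \eqref{eq:pde}.

For $\mathsf L=e^\varphi J/P$, the relations \eqref{eq:P} give
\[
 \partial_\varphi\mathsf L_{P_\varphi}+\partial_\sigma\mathsf L_{P_\sigma}-\mathsf L_P=\frac{\mathcal E}{4P}=-\frac{e^\varphi}{8J^3r^2}\,\mathcal N[\Psi].
\]
The linearization of an Euler--Lagrange operator is formally self-adjoint. Hence $\omega\mapsto r^{-2}\LL(r^2\omega)$ is self-adjoint for the measure $e^\varphi J^{-2}d\mathrm{vol}_h$. Its principal part is $\Delta$. It annihilates $K=\Psi_s/r^2$, because \eqref{eq:pde} is invariant under translation in $s$. These three properties give \eqref{eq:div}.
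\end{proof}

In terms of $W$ the equation is regular at the axis. Indeed $\ga=1-3W-rW_r$, $\gb=r(W+\frac12W_s+\frac r4W_r)$, $\gc=1-\frac{r^2}2(W+W_s)$, and
\begin{equation}\label{eq:W}
 -\frac{2\mathcal N[\Psi]}{r^2}=\ga W_{ss}+2\gb W_{sr}+\gc W_{rr}+\frac{3+\gc}rW_r+W_s+W^2+(W+W_s)^2+\Big(W_s-\frac r2W_r\Big)^2 .
\end{equation}
Since $R=1-\ga$ and $\nabla R=-2\Ric(\nabla f)$,
\begin{equation}\label{eq:tip}
 R_D(s)=3W(s,0),\qquad\eta=-\tfrac32W_s(0,0).
\end{equation}

Let $(\ell,y)$ be Fermi coordinates along the equator, so that $h=dy^2+\mathsf n^2d\ell^2$ and the axis is $\{\ell=0\}$. Near the equator, including $o$, the weight $\Gamma$ is $F^4y^{-2}$ times a smooth positive invariant function. Thus on the smooth six-manifold $\widehat M$ with metric $h+F^2g_{\sph^4}$,
\begin{equation}\label{eq:lift}
 \Gamma^{-1}\dv(\Gamma\nabla v)=\Delta_{\widehat M}v-\frac2y\,v_y+\langle Z,\nabla v\rangle,
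\end{equation}
with a smooth invariant vector field $Z$. Away from the equator the same holds without the singular term. So interior estimates and the strong maximum principle apply to $w/r^2$, for solutions of $\LL w=0$, at points of the axis other than $o$. They do not apply directly on the equator: the operator $\partial_\ell^2+\partial_y^2-\frac2y\partial_y$ annihilates $\ell^2+y^2$.

\begin{lemma}\label{lem:difference}
For two solitons put $w=\Psi_2-\Psi_1$ on $\Omega_1\cap\Omega_2$. Then $(\LL_1+\LL_2)w=0$.

Suppose moreover that both are close to a fixed $g_D$. Fix $S$ and let $\delta$ be the supremum of $|w|/r^2$ over $\Omega_1\cap\Omega_2\cap\{s\le S\}$. Then $w$ extends to $\Omega_1\cap\{s\le S\}$ so that $\|r^{-2}w\|_{C^0}\le C\delta$ and $\|r^{-2}\LL_1w\|_{C^j}\le C_j\delta^{3/2}$.
\end{lemma}

\begin{proof}
The first statement holds because $\mathcal N$ is a quadratic polynomial in $\Psi$ and its derivatives.

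Extend $\omega=w/r^2$ by Stein's linear extension operator for Lipschitz domains \cite[Chapter~VI]{Stein}. All derivatives of $\omega$ are uniformly bounded, so interpolation gives $\|\omega\|_{C^j}\le C_j\delta^{3/4}$. The function $\ga\gc-\gb^2$ depends smoothly on the first jet of $W$ and has a simple zero on the equatorial boundary. Evaluating it for both solitons at a boundary point of $\Omega_2$ shows that the strip $\Omega_1\setminus\Omega_2$ has width at most $C\|\omega\|_{C^1}$.

The residual $r^{-2}\mathcal N[\Psi_1+w]$ vanishes outside this strip, and its $C^{j+1}$ norm is at most $C\|\omega\|_{C^{j+3}}$. So its $C^j$ norm is $O(\delta^{3/2})$. It differs from $r^{-2}\LL_1w$ by terms quadratic in $\omega$.
\end{proof}

\section{Estimates at infinity and barrier functions}\label{sec:infinity}

For large $s$ we measure the distance from the equator and from the axis by
\[
 X=2+\frac{2\tau(2s-r^2)}s,\qquad\varrho=r\sqrt{\tau/s}.
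\]
Along the canonical flow, with time $t$, the equations \eqref{eq:base} give
\begin{equation}\label{eq:heat}
 (\partial_t-\Delta)F^2=-2,\qquad(\partial_t-\Delta)f=-1+2\gb/r .
\end{equation}

\subsection{The central region}
For large $S$ put $T=\log S$ and
\begin{equation}\label{eq:rescale}
 \lambda=\frac sS,\qquad x=\frac{2T(2s-r^2)}S+2\lambda,\qquad\widehat\Psi(x,\lambda)=T^2\Psi .
\end{equation}
In these variables $\Omega$ is locally of the form $\{x\ge x_e(\lambda)\}$.

\begin{lemma}\label{lem:center}
As $S\to\infty$, $x_e\to0$ and $\widehat\Psi\to x/(8\lambda)$ smoothly up to the boundary, locally in $(x,\lambda)$ with $\lambda>0$. Consequently $2ST\,\Psi_s\to1/\lambda$ smoothly.
\end{lemma}

\begin{proof}
Rescale the canonical flow by $S^{-1}$ at the equatorial point of level $S$. The base converges to a static plane, the level curves converge to parallel lines with coordinate $y=\lim z/\sqrt S$, and $\lambda$ converges to backward time. By Proposition~\ref{prop:known}(3), $x\to y^2$ locally uniformly. By \eqref{eq:heat}, $S(\partial_t-\Delta)x\to-2$ smoothly. Parabolic estimates show that $x\to y^2$ smoothly.

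It follows that $T^2|\nabla F|^2\to y^2/(8\lambda)$ smoothly. On a steady soliton $\Rm(\nabla f,\cdot,\cdot,\nabla f)$ is a combination of contractions of $\nabla^2\Rm$ and $\Rm\otimes\Rm$. So $K=O(S^{-2})$ with all rescaled derivatives, and $T^2F^2K\to0$ smoothly. All these functions are even in $y$, so the convergence is smooth in $(x,\lambda)$. The last claim follows from $S\partial_s=\partial_\lambda+(4T+2)\partial_x$.
\end{proof}

\subsection{Slope outside the central region}
On $\{X\ge1\}$ we have $|F_z|\ge c/\tau$ by Lemma~\ref{lem:center} and concavity. Also $\partial_r=F_z^{-1}\partial_z$ and $\ga\partial_s=-\partial_t-\gb\partial_r$. The curvature components $W$ and $\gb/r$ satisfy scale-invariant derivative bounds in space and time. Hence Proposition~\ref{prop:known}(1),(2) gives
\begin{equation}\label{eq:crude}
 |\partial_s^i(r^{-1}\partial_r)^jW|\le\tau^{C}s^{-1-i-j}\qquad\text{on }\{X\ge1\},
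\end{equation}
with $C=C(i,j)$. In particular $\partial_r^j(\Psi-F_z^2)=O(\tau^Cs^{-1-j/2})$ there.

\begin{lemma}\label{lem:slope}
Let $q=F|F_z|$. For large $s$ we have $q\le C(z+\sqrt s)/\tau$. On $\{X\ge1,\ \varrho\ge1\}$ we also have $q\ge cz/\tau$ and $cX\le z^2/s\le CX$.
\end{lemma}

\begin{proof}
Since $\partial_z(U^2-F^2)=2q$, Proposition~\ref{prop:known}(5) integrates to $U^2-F^2\le C(z^2+s)/\tau$. This gives the upper bound for $q$, and $X\le C(1+z^2/s)$.

For $z\le10\sqrt s$ the remaining bounds follow from Lemma~\ref{lem:center}. Let $10\sqrt s\le z\le\sqrt{s\tau}$. By Proposition~\ref{prop:known}(4) and the upper bound, $(F^2)_s\ge2-Cz^4\tau^{-3}s^{-2}$ in this range. Integrate at fixed $z$ from $s$ to $z^2/100$, and apply Proposition~\ref{prop:known}(3) there. We get
\[
 2s-F^2\ge cz^2/\tau-Cz^4/(\tau^3s)\ge c'z^2/\tau .
\]
Concavity then gives $q\ge cz/\tau$. Since $z\le C\sqrt{s\tau}$, monotonicity extends $X\ge cz^2/s$ to all larger $z$, and $q\ge cz/\tau$ to $r\ge\sqrt s$.

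It remains to show $r^2\Psi\ge cs/\tau$ for $\sqrt{s/\tau}\le r\le\sqrt s$. By \eqref{eq:pde} and \eqref{eq:crude},
\begin{equation}\label{eq:approx}
 \Psi_s+\Psi\Psi_{rr}-\tfrac12\Psi_r^2+r^{-2}(1-\Psi)(r\Psi_r+2\Psi)=O(\tau^Cs^{-2}).
\end{equation}
Fix a large $s_0$, put $\mu=\epsilon s_0/\log s_0$ with $\epsilon$ small, and consider $s_0\le s\le s_0^{3/2}$. We have $r^2\Psi>\mu$ on three sides of this region: at $r=\sqrt s$ by the above, at $\varrho=1$ by convergence to $\Bry^3\times\R$, and at $s=s_0^{3/2}$ because $|F_z|\ge c/\sqrt\tau$. Suppose $\Psi$ touches $\mu/r^2$, and take the largest level where it does. At the contact point the left side of \eqref{eq:approx} is at least $4\mu^2/r^6\ge4\mu^2/s^3$. This contradicts \eqref{eq:approx} if $s_0$ is large.
\end{proof}

\begin{lemma}\label{lem:flat}
Along any sequence of points with $X\to\infty$ and $\varrho\to\infty$,
\[
 \Psi=o(X^2/\tau^2),\qquad r\Psi_r=o(X/\tau),\qquad r^2\Psi_{rr}=o(1).
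\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope}, $F_z^2\le CsX/(\tau r)^2$. Also $Xr^2/s\ge\min(X,\varrho^2)\to\infty$. This gives the first claim. Since $X\le5\tau$, we get $|\nabla F|\to0$, so the flows rescaled by $r^{-2}$ converge to $\sph^2\times\R^2$.

Let $r_0,q_0,z_0$ be the values at the base point, placed at time $0$. By Proposition~\ref{prop:known}(4), $|dz/ds|\le C/F$ along $\nabla f$ where $\varrho\ge1$. So on a fixed rescaled parabolic neighborhood, $z$ changes by $O(r_0)=o(z_0)$. Lemma~\ref{lem:slope} gives $\limsup F|\nabla F|/q_0\le C$ there, with $C$ independent of the neighborhood.

By \eqref{eq:heat}, the functions $(F^2+2t-r_0^2)/(r_0q_0)$ therefore subconverge smoothly to an ancient solution of the heat equation on $\R^2$ with bounded gradient. Such a solution is affine. The level curves converge to lines, so $r(F^2)_{zz}$ and $r^2(F^2)_{zzz}$ are $o(q)$. Hence $rF_{zz}$ and $r^2F_{zzz}$ are $o(|F_z|)$. Finally $\partial_r(F_z^2)=2F_{zz}$ and $\partial_r^2(F_z^2)=2F_{zzz}/F_z$.
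\end{proof}

\subsection{Barriers}
Let $\Theta_\pm$ be the functions of Lemma~\ref{lem:bryant}. They are positive for $\varrho>0$, vanish like $\varrho^2$ at $0$, and equal $\varrho^{-3}$ and $\varrho^{-1}$ respectively for large $\varrho$. Define
\[
 \Xi=s^{1/4}(1+X)^2\,\Theta_+(\varrho),\qquad\Xi_p^-=s^{-p}(1+X)^{-2}\,\Theta_-(\varrho)\quad(0\le p\le2).
\]
These functions of $(s,r)$ do not depend on the soliton.

\begin{proposition}\label{prop:barrier}
There are $X_0,S_0$ such that on $\{s\ge S_0,\ X\ge X_0\}$ we have $\LL\,\Xi^-_p\ge0$ and
\begin{equation}\label{eq:barrier}
 \LL\,\Xi\le0,\qquad\LL(e^{-s/2}\,\Xi)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to check the signs along a sequence with $s,X\to\infty$. By \eqref{eq:pde} and \eqref{eq:crude},
\[
 \LL=\ga\partial_s^2+2\gb\partial_s\partial_r+\gc\partial_r^2+\partial_s+\Big(\frac{1-\Psi}r-\Psi_r\Big)\partial_r+\Psi_{rr}-\frac{\Psi_r}r+\frac{2-4\Psi}{r^2},
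\]
up to errors $O(\tau^Cs^{-1})\partial_s+O(\tau^Cs^{-2})\,r\partial_r+O(\tau^Cs^{-2})$.

Suppose $\varrho$ stays bounded. By Proposition~\ref{prop:known}(2) and \eqref{eq:W}, $(s/\tau)\LL\Xi/\Xi$ subconverges to $\LL_{\rm B}\Theta_+/\Theta_+<0$, in the notation of Appendix~\ref{app:barrier}. For $\Xi_p^-$ the limit is $\LL_{\rm B}\Theta_-/\Theta_->0$.

Suppose $\varrho\to\infty$. Each $r$-derivative of a barrier costs a factor at most $C\tau/(Xr)$, and each $s$-derivative at most $C\tau/s$. By Lemma~\ref{lem:flat},
\[
 \LL\Xi/\Xi=\mathcal T\log\Xi+2r^{-2}+o(r^{-2}),\qquad\mathcal T=\partial_s+r^{-1}\partial_r,
\]
and likewise for $\Xi^-_p$. Since $\mathcal T(2s-r^2)=0$, we have $\mathcal T\log(1+X)=-(1+o(1))/s$ and $\mathcal T\log\varrho=r^{-2}-(1+o(1))/(2s)$. Thus
\[
 \frac{\LL\Xi}\Xi=-\frac1{4s}-\frac{1+o(1)}{r^2}<0,\qquad
 \frac{\LL\Xi_p^-}{\Xi_p^-}=\frac{5-2p}{2s}+\frac{1+o(1)}{r^2}>0 .
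\]
In both cases the factor $e^{-s/2}$ adds $-\frac14+o(1)$ to $\LL\Xi/\Xi$.
\end{proof}

We use $\Xi$ through the following comparison principle. Suppose \eqref{eq:barrier} and $\LL w\le0$ hold on $\{s\ge S,\ X\ge X_0\}$. Suppose also that $w/r^2$ is smooth, that $w\ge0$ where $s=S$ or $X=X_0$, and that $\liminf_{s\to\infty}w/\Xi\ge0$. Then $w\ge0$, by the strong maximum principle for $w/\Xi$. The same holds for $\LL_1+\LL_2$ if both solitons satisfy \eqref{eq:barrier}.

Apply this to $\Psi_s-c\,\Xi^-_{3/2}$, using Lemma~\ref{lem:center} at $X=X_0$. Together with \eqref{eq:crude} and Lemma~\ref{lem:center} we obtain, for large $s$,
\begin{equation}\label{eq:K}
 s^{-3}\le K\le\tau^Cs^{-2}.
\end{equation}

\section{Dominant modes}\label{sec:modes}

This section is a three-annulus argument in the spirit of Simon \cite{Simon}. It plays the role that the dichotomy of modes plays for a single soliton in \cite{MMS,HHS}.

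\begin{definition}
For integers $X_0\ge2$ and $S_0\ge j\ge2$, let $\mathcal F(X_0,j,S_0)$ be the set of $D\in\R$ for which $g_D$ has the following properties.
\begin{enumerate}
\item The inequalities \eqref{eq:barrier} hold on $\{s\ge S_0,\ X\ge X_0\}$.
\item For every $S\ge S_0$, the functions $x_e$ and $\widehat\Psi-x/(8\lambda)$ have $C^j$ norm at most $1/j$ on $\{1\le\lambda\le j,\ x\le j\}$.
\end{enumerate}
\end{definition}

These sets are closed. Each $D$ has an $X_0$ such that, for every $j$, $D\in\mathcal F(X_0,j,S_0)$ for large $S_0$.

A \emph{Jacobi field} of $g_D$ is a solution of $\LL w=0$ such that $w/r^2$ is smooth on $\Omega$ and $w=o(\Xi)$ as $s\to\infty$. An example is $\Psi_s$. A \emph{variation over $\mathcal F$} is either a Jacobi field of one soliton in $\mathcal F$, or a difference $\Psi_2-\Psi_1$ for two solitons in $\mathcal F$. Differences are also $o(\Xi)$, because $W\le C\tau/s$. For $S\ge S_0$ put
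\[
 \NN(S)=\sup_{s\ge S}\frac{|w|}\Xi,\qquad\NN_0(S)=\sup_{s\ge S,\ X\le X_0}\frac{|w|}\Xi,\qquad\beta(s)=s\,w(s,U(s)),
\]
where $U=\min(U_1,U_2)$ for a difference. The comparison principle gives
\begin{equation}\label{eq:mp}
 \NN(S')\le\NN_0(S)+e^{-(S'-S)/2}\,\NN(S),\qquad S'\ge S\ge S_0 .
\end{equation}

\begin{proposition}\label{prop:limit}
Let $w_k$ be variations over $\mathcal F(X_0,j_k,S_k)$, with $j_k\to\infty$ and $\NN_k(S_k)>0$. Divide $w_k$ by $\NN_k(S_k)S_k^{1/4}(2\log S_k)^{-3/2}$. Then, in the variables \eqref{eq:rescale} with $S=S_k$, a subsequence converges smoothly up to the boundary, locally on $\{\lambda>1,\ x\ge0\}$, to
\[
 w_\infty=\frac{\alpha_0+\alpha_1(x+2\lambda)}\lambda ,
\]
where $|\alpha_0|+|\alpha_1|$ is bounded by a universal constant.
\end{proposition}

\begin{proof}
The normalized functions are locally bounded by $(1+o(1))\lambda^{1/4}(1+x/\lambda)^2$. The operator $ST^2\mathcal N$ is a quadratic polynomial in $\widehat\Psi$ and its derivatives. Its coefficients converge smoothly to those of
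\[
 \widehat\Psi_\lambda+2\widehat\Psi_x+\widehat\Psi/\lambda+32\lambda\widehat\Psi\widehat\Psi_{xx}-16\lambda\widehat\Psi_x^2 .
\]
Linearizing at $x/(8\lambda)$, we see that $S\LL$ converges smoothly to $\partial_\lambda+\lambda^{-1}+4x\partial_x^2-2\partial_x$.

For differences, the proof of Lemma~\ref{lem:difference} applies in these variables, since $T^2(\ga\gc-\gb^2)\to x/(8\lambda)$ and $T^2w_k\to0$ before normalization. So in all cases the normalized $w_k$ are defined on the domain of one soliton and satisfy $S\LL w_k\to0$ smoothly.

To obtain derivative bounds, write $x-x_e(\lambda)=y^2$. The principal part of $S\LL$ is $S$ times the inverse metric. Its $\lambda\lambda$ entry is $\ga/S$. The other two entries vanish on the equator, and the mixed one is $O(T^C/S)$ with all derivatives. Introduce an extra variable $\zeta$ by $\lambda=-t+\zeta/\sqrt S$. Then the equation is uniformly parabolic in $(y,\zeta,t)$, and its coefficients converge to those of
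\[
 -\partial_t+\partial_\zeta^2+\partial_y^2-\frac2y\partial_y+\frac1\lambda .
\]
Lemma~\ref{lem:fold} and ordinary interior estimates give smooth subconvergence.

The function $u=y^{-1}\partial_y(\lambda w_\infty)$ is smooth and solves $u_\lambda+u_{yy}=0$ on $\R\times(1,\infty)$. The same estimates, rescaled, give $|u|\le C\lambda^{1/4}(1+y^2/\lambda)^2$ for $\lambda\ge2$. Representing $u$ by the heat kernel from a large value $\lambda'$ shows that $u_y=O(\lambda'^{-1/4})$ at any fixed point. So $u$ is constant, and the equation gives the stated form.
\end{proof}

Let $\|\alpha\|_\mu$ be the supremum of $|w_\infty|\lambda^{-1/4}(1+x/\lambda)^{-2}$ over $\{\lambda\ge\mu,\ 0\le x\le X_0\lambda\}$. These are norms on $\R^2$, so we can fix $C_0=C_0(X_0)$ with $\|\alpha\|_{3/2}<C_0\|\alpha\|_4$ for $\alpha\ne0$. We call a variation \emph{tame at $S$} if $\NN(S)<C_0\NN(2S)$. We call it \emph{growing at $S$} if, in addition, $\beta(4S)>\frac32|\beta(2S)|$.

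\begin{proposition}\label{prop:dyadic}
For each $X_0$ there are $j=j(X_0)$ and $\Lambda$ such that every variation over $\mathcal F(X_0,j,S_0)$ has the following properties for $S\ge S_0$.
\begin{enumerate}
\item $\NN(\Lambda S)\le\frac12\NN(S)$.
\item If it is tame at $S$, it is tame at $2S$.
\item If it is growing at $S$, it is growing at $2S$.
\end{enumerate}
Moreover, if $\NN_k(S_k)/\NN_k(2S_k)$ is bounded in Proposition~\ref{prop:limit}, then $\alpha\ne0$ and $w_k$ is tame at $2S_k$ for large $k$.
\end{proposition}

\begin{proof}
Fix $\mu>1$. If $j$ is large, Proposition~\ref{prop:limit} gives $|w|/\Xi\le C\mu^{-1/4}\NN(S)$ on $\{s=\mu S,\ X\le X_0\}$, with $C$ universal. The same holds with $S$ replaced by any larger number, so $\NN_0(\mu S)\le C\mu^{-1/4}\NN(S)$. Take $\mu$ large and $\Lambda=2\mu$. Then \eqref{eq:mp} proves (1).

In Proposition~\ref{prop:limit}, (1) shows that $\NN_{0,k}(\mu S_k)/\NN_k(S_k)\to\|\alpha\|_\mu$ for every $\mu>1$. With \eqref{eq:mp} this gives
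\[
 \limsup\frac{\NN_k(2S_k)}{\NN_k(S_k)}\le\|\alpha\|_{3/2},\qquad\liminf\frac{\NN_k(4S_k)}{\NN_k(S_k)}\ge\|\alpha\|_4 .
\]
The last assertion follows, and (2) follows from it by contradiction.

For (3), the normalized functions $\beta_k(\lambda S_k)$ converge to the nonzero affine function $\beta_\infty=\alpha_0+2\alpha_1\lambda$. If $\beta_\infty(4)\ge\frac32|\beta_\infty(2)|$, then
\begin{equation}\label{eq:cone}
 \alpha_1>0,\qquad\beta_\infty(8)=3\beta_\infty(4)-2\beta_\infty(2)\ge\tfrac53\beta_\infty(4)>0 .
\end{equation}
So (3) also holds for large $j$.
\end{proof}

\section{The growing mode forces monotonicity}\label{sec:linear}

In this section $D\in\mathcal F(X_0,j(X_0),S_0)$ is fixed. Proposition~\ref{prop:limit} then applies to Jacobi fields of $g_D$ along any sequence $S_k\to\infty$.

\subsection{A maximum principle across the equator}
Let $\nu=\nabla\sigma/\gamma$. Let $e$ be the unit field orthogonal to $\nu$ for which $\theta:=\langle\nabla f,e\rangle$ is positive inside the quadrant. Then $J=\gamma\theta$, and $\theta$ is odd across the equator with a simple zero. Also $1-\theta^2\ge R>0$. Put
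\[
 \chi=\frac{\sqrt{1-\theta^2}}\theta .
\]

\begin{lemma}\label{lem:super}
We have
\[
 Q:=-\chi\dv(\Gamma^{-1}\nabla\chi)=\frac1{e^\varphi K^2}\Big(\frac{\gamma^2|\nabla\theta|^2}{1-\theta^2}-|Ae|^2\Big)>0 .
\]
The function $Q$ is smooth and positive across the equator, off the axis.
\end{lemma}

\begin{proof}
Write $\dv_\varphi Y=e^{-\varphi}\dv(e^\varphi Y)$. We have $\nabla^2\sigma=-A-d\sigma\otimes d\sigma$ and $\nabla\varphi=(B/\gamma)\nu+\theta e$. With \eqref{eq:base} this gives
\begin{gather*}
 \nabla\gamma=-A\nu-\gamma^2\nu,\qquad\nabla_Ye=\gamma^{-1}A(Y,e)\,\nu,\qquad\gamma^2\nabla\theta=\gamma^2Ke+B\,Ae,\\
 \nabla B=(K-2\gamma^2-B)\gamma\,\nu-A\nabla\varphi .
\end{gather*}
Taking the divergence of the first equation in \eqref{eq:base}, and commuting derivatives in the second, we get
\[
 \nabla K+K\nabla\varphi=2\gamma(A_{ee}\,\nu-A_{e\nu}\,e),\qquad(\dv_\varphi A)(e)=\gamma A_{e\nu}.
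\]
Therefore
\begin{align*}
 \dv_\varphi(\gamma^2Ke)&=-(\gamma K+2\gamma^3)A_{e\nu},\\
 \dv_\varphi(B\,Ae)&=(\gamma K-2\gamma^3)A_{e\nu}-\theta|Ae|^2,\\
 \langle\nabla\log(e^\varphi K),\gamma^2\nabla\theta\rangle&=-2\gamma^3A_{e\nu}.
\end{align*}
Add the first two lines and subtract twice the third. The terms in $A_{e\nu}$ cancel, and we obtain
\[
 \dv\big(e^{-\varphi}K^{-2}\gamma^2\nabla\theta\big)=-e^{-\varphi}K^{-2}\,\theta|Ae|^2 .
\]
Since $\Gamma^{-1}\nabla\chi=-(1-\theta^2)^{-1/2}e^{-\varphi}K^{-2}\gamma^2\nabla\theta$, the formula for $Q$ follows.

As $K$, $B$ and $A_{ee}$ are positive,
\[
 \gamma^2|\nabla\theta|^2>(B/\gamma)^2|Ae|^2=(P-\theta^2)|Ae|^2 .
\]
So it suffices to show $P>1$. Along the equator $B^2=P\gamma^2$, and \eqref{eq:P} gives
\[
 \frac{dP}{d\varphi}=2K-4\gamma^2=1-P+\frac{2(1-|\nabla F|^2)}{r^2}>1-P .
\]
Since $P\to\infty$ at $o$, we get $P>1$ on the equator. As $P_s=2K>0$, it follows that $P>1$ everywhere.
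\end{proof}

Let $w$ be a Jacobi field and put $v=w/\Psi_s$. Then $v$ is smooth on $\Omega$ and $\dv(\Gamma\nabla v)=0$. We pass to the conjugate function, as in the classical Moutard transformation. For a point $p$ of the quadrant off the equator, let $\psi(p)$ be the flux of $\Gamma\nabla v$ across a path from the axis to $p$, counted in the direction away from $o$. This is well defined because $\Gamma=O(r^4)$ at the axis, and $\dv(\Gamma^{-1}\nabla\psi)=0$. In Fermi coordinates,
\[
 \psi=\int_0^\ell\Gamma v_y\,\mathsf n\,d\ell,\qquad\psi_y=-\Gamma v_\ell/\mathsf n .
\]
The first formula shows that $y\psi$ is smooth and even in $y$. Hence $u=\psi/\chi$ extends smoothly and evenly across the equator, and $u/r^5$ is smooth up to the axis. The second formula shows that
\begin{equation}\label{eq:trace}
 \text{on the equator, away from $o$, $u$ is a positive multiple of $v_\ell$.}
\end{equation}
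By Lemma~\ref{lem:super},
\begin{equation}\label{eq:u}
 \dv(\rho\nabla u)=Qu,\qquad\rho=\chi^2/\Gamma=e^{-\varphi}K^{-2}\gamma^2(1-\theta^2).
\end{equation}
This is a nondegenerate elliptic equation on the whole interior of the base, including the equator, and $Q>0$.

\subsection{Excluding the other alternatives}

\begin{lemma}\label{lem:decay}
A Jacobi field with $\NN(S)=O(S^{-n})$ for every $n$ vanishes identically.
\end{lemma}

\begin{proof}
By \eqref{eq:K} and interior estimates, $|\nabla v|\le s^C\NN(s/2)$ for large $s$. Here we use Proposition~\ref{prop:limit} where $X\le2$, and \eqref{eq:crude} elsewhere. We have $\Gamma=e^sr^4K^2/(\ga F_z^2)$, $|F_z|\ge s^{-C}z$, and $\chi^{-1}\le\theta/\sqrt R\le s^Cz$. Integrating along a level curve from the axis, and using \eqref{eq:K} again, we get
\[
 |u|\le e^ss^Cr^4\,\NN(s/2),\qquad\rho\le e^{-s}s^Cr^{-4}.
\]
We argue as in Yau's $L^p$ Liouville theorem \cite{Yau}. Let $p=1+1/S$, and let $\phi(s)$ cut off between $S$ and $S+1$. Test \eqref{eq:u} with $\phi^2|u|^{p-2}u$. The boundary term at the axis is $O(r^{5(p-1)})$ and disappears. We obtain
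\[
 \int\phi^2Q|u|^p\le\frac1{p-1}\int\rho|u|^p|\nabla\phi|^2\le S^C\NN(S/2).
\]
Letting $S\to\infty$ gives $u=0$. So $w$ is a multiple of $\Psi_s$, and the multiple is zero by \eqref{eq:K}.
\end{proof}

\begin{lemma}\label{lem:growing}
If a Jacobi field $w$ is not a multiple of $\Psi_s$, then $w$ or $-w$ is growing at $2^i$ for all large $i$.
\end{lemma}

\begin{proof}
For any nonzero Jacobi field, Lemma~\ref{lem:decay} shows that $\NN(2^i)/\NN(2^{i+1})$ is bounded along a subsequence. By Proposition~\ref{prop:dyadic} it is tame at $2^i$ for all large $i$. Tameness at a given scale is an open condition on the span of $w$ and $\Psi_s$. By compactness, all nonzero elements of this plane are tame at $S=2^i$ once $i$ is large.

Choose such an element $\tilde w=c_1w+c_2\Psi_s$ with $\beta(2S)=0$. A nonzero affine function has at most one zero, so $\beta(4S)\ne0$ if $S$ is large. After a change of sign, $\tilde w$ is growing at $S$, hence at all later dyadic scales. Therefore $\beta(2^i)\ge c\,2^{i/2}$, and $\NN_{\tilde w}(s)\ge\tau^{-C}s^{-3/4}$. On the other hand $\NN_{\Psi_s}(s)\le\tau^Cs^{-5/4}$ by \eqref{eq:K}. So $c_1\ne0$, and $c_1w$ has the same limits as $\tilde w$ in Proposition~\ref{prop:limit}. By \eqref{eq:cone} and Proposition~\ref{prop:dyadic}, $c_1w$ is growing at all large dyadic scales.
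\end{proof}

\subsection{From infinity to the tip}

\begin{proposition}\label{prop:positive}
Let $w$ be a Jacobi field that is growing at $2^i$ for all large $i$, and put $v=w/\Psi_s$. Then $v>v(o)$ on $\Omega\setminus\{o\}$, and $v_s(0,0)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: behavior at infinity.} Every limit in Proposition~\ref{prop:limit} along dyadic scales satisfies \eqref{eq:cone}. We use these limits for $4\le\lambda\le8$, together with Lemma~\ref{lem:center}. They show that $v$ is strictly increasing along the equator for large $s$. They also show that $w\ge cs^{-1/2}$ for large $s$ on any region where $X$ is bounded. By Proposition~\ref{prop:barrier} and the comparison principle, $w+C\Psi_s\ge c\,\Xi^-_{3/4}$ in the remaining region. By \eqref{eq:K}, $v\ge\tau^{-C}s^{1/4}-C$. Thus $v\to\infty$ as $s\to\infty$.

\emph{Step 2: the sign of $u$.} Let $L$ be a large regular value of $v$. The level set $\{v=L\}$ in the quadrant is compact and meets the equator exactly once. Any component that missed the equator would bound, possibly with a segment of the axis, a compact region disjoint from the equator. The maximum principle excludes this. So $\{v=L\}$ is a single arc from the axis to the equator.

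The field $\nabla v$ crosses this arc in the direction away from $o$, so $u>0$ inside the arc. Also $u=0$ on the axis. Apply the maximum principle for \eqref{eq:u} to the compact region $\{v\le L\}$ of the base, and let $L\to\infty$. We get $u>0$ off the axis. By \eqref{eq:trace}, $v$ is strictly increasing along the whole equator. The minimum of $v$ can only be attained on the equator, so $v>v(o)$ on $\Omega\setminus\{o\}$.

\emph{Step 3: the tip.} By \eqref{eq:lift}, $y^{7/2}$ is a subsolution for small $y>0$. Comparison on a small half-ball about $o$ in $\widehat M$ gives $v-v(o)\ge cy^{7/2}$. Since $v$ is smooth and even in $y$ and $\ell$, its quadratic Taylor polynomial at $o$ cannot vanish. This polynomial is nonnegative and is annihilated by $\partial_y^2-\frac2y\partial_y+\partial_\ell^2+\frac4\ell\partial_\ell$. So it is a positive multiple of $5y^2+\ell^2$. On the axis $s=\frac12\eta y^2+O(y^4)$, and hence $v_s(0,0)>0$.
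\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proposition}\label{prop:local}
Let $\mathcal F=\mathcal F(X_0,j(X_0),S_0)$ and $\bar s>0$. Every $D\in\mathcal F$ has a neighborhood in $\mathcal F$ on which $\eta$ is strictly decreasing and $R_D(\bar s)$ is strictly increasing.
\end{proposition}

\begin{proof}
Let $D_{1,k}>D_{2,k}$ be sequences in $\mathcal F$ converging to $D$. It suffices to prove the two inequalities along a subsequence. Put $w_k=\Psi_2-\Psi_1=\frac12r^2(W_1-W_2)$.

We first claim that, for each $k$,
\begin{equation}\label{eq:sign}
 \beta_k(s)>0\qquad\text{for all large }s .
\end{equation}
By \eqref{eq:phase}, $U_2^2-U_1^2\ge cs/\tau^2$. So $x_{e,1}-x_{e,2}\ge c/T$ at $\lambda=1$. On its own equator each $\Psi_i$ equals $\gb^2/\ga-r^2K=O(1/s)$. Since $\partial_x\widehat\Psi_2\to\frac18$, we get $\widehat\Psi_2-\widehat\Psi_1\ge c/T-CT^2/S>0$ at $x=x_{e,1}$. This proves \eqref{eq:sign}.

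Let $\delta_k>0$ be the supremum of $|w_k|/r^2$ over $\{s\le\Lambda S_0\}$. By Proposition~\ref{prop:dyadic}(1),
\begin{equation}\label{eq:tail}
 \NN_k(\Lambda^iS_0)\le C\,2^{-i}\delta_k\qquad(i\ge0),
\end{equation}
with $C$ independent of $k$. (In particular $\delta_k=0$ would contradict \eqref{eq:sign}.) Also $\delta_k\to0$. By Lemma~\ref{lem:difference}, \eqref{eq:lift} and Lemma~\ref{lem:fold}, a subsequence of $w_k/(r^2\delta_k)$ converges smoothly up to the boundary on compact sets. Write the limit as $w/r^2$.

Then $w$ is a nonzero Jacobi field of $g_D$. By \eqref{eq:tail}, the quantities $\NN_k/\delta_k$ and $\beta_k/\delta_k$ converge to those of $w$. Since $W_i(0,0)=\frac13$, the function $v=w/\Psi_s$ vanishes at $o$. So $w$ is not a multiple of $\Psi_s$.

By Lemma~\ref{lem:growing}, $w$ or $-w$ is growing at all large dyadic scales. Suppose $-w$ is growing at $S$. Then $-w_k$ is growing at $S$ for large $k$, hence at every $2^iS$ by Proposition~\ref{prop:dyadic}(3). This contradicts \eqref{eq:sign}. So $w$ is growing, and Proposition~\ref{prop:positive} gives $v(\bar s,0)>0$ and $v_s(0,0)>0$.

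Finally $(W_1-W_2)/\delta_k\to2Kv$ smoothly. By \eqref{eq:tip}, for large $k$ we have $R_{D_{1,k}}(\bar s)>R_{D_{2,k}}(\bar s)$ and $\eta(g_{D_{1,k}})<\eta(g_{D_{2,k}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The countably many closed sets $\mathcal F(X_0,j(X_0),S_0)$ cover $\R$. By Proposition~\ref{prop:local}, Lemma~\ref{lem:baire} applies to the continuous functions $-\eta(g_D)$ and $R_D(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:fang}, $\eta(g_D)$ is continuous, tends to $\frac14$ as $D\to-\infty$, and tends to $0$ as $D\to\infty$. By Theorem~\ref{thm:monotone} it is a homeomorphism from $\R$ onto $(0,\frac14)$. The value $\frac14$ is taken only by $\Bry^4$, which is the limit of $g_D$ as $D\to-\infty$.
\end{proof}

\appendix

\section{Barriers on the Bryant soliton}\label{app:barrier}

Let $\Psi_{\rm B}(\varrho)$ be $|\nabla F|^2$ as a function of $\varrho=F$ on $\Bry^3$, with scalar curvature $1$ at the tip. It is smooth and even, with $\Psi_{\rm B}(0)=1$, $\Psi_{\rm B}''(0)<0$, and $\Psi_{\rm B}'<0$ for $\varrho>0$. At infinity $\Psi_{\rm B}=c\varrho^{-2}+O(\varrho^{-4})$, with derivatives; see \cite{Bry}. The linearization of the $s$-independent equation \eqref{eq:pde} at $\Psi_{\rm B}$ is
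\[
 \LL_{\rm B}=\Psi_{\rm B}\partial_\varrho^2+\Big(\frac{1-\Psi_{\rm B}}\varrho-\Psi_{\rm B}'\Big)\partial_\varrho+\Psi_{\rm B}''-\frac{\Psi_{\rm B}'}\varrho+\frac{2-4\Psi_{\rm B}}{\varrho^2}.
\]
As in \cite[Appendix~A]{HHS}, we build barriers by modifying the solution that comes from scaling.

\begin{lemma}\label{lem:bryant}
There are functions $\Theta_\pm$ such that $\Theta_\pm/\varrho^2$ are smooth, even and positive, $\Theta_+=\varrho^{-3}$ and $\Theta_-=\varrho^{-1}$ for large $\varrho$, and
\[
 \LL_{\rm B}\Theta_+/\Theta_+<0<\LL_{\rm B}\Theta_-/\Theta_-\qquad\text{on }[0,\infty).
\]
\end{lemma}

\begin{proof}
The function $H=-\varrho\Psi_{\rm B}'>0$ satisfies $\LL_{\rm B}H=0$. Hence
\[
 \LL_{\rm B}(H\phi)=H\Psi_{\rm B}\,m^{-1}(m\phi')',\qquad m=\frac{H^2}{\Psi_{\rm B}}\exp\int_0^\varrho\frac{1-\Psi_{\rm B}(\xi)}{\xi\Psi_{\rm B}(\xi)}\,d\xi,
\]
and $m/\varrho^4$ is smooth, even and positive. At infinity $\LL_{\rm B}\varrho^{-k}=(2-k+o(1))\varrho^{-k-2}$.

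For $\varrho\ge\varrho_0\gg1$ put $\phi_+=\varrho^{-3}/H$ and $\phi_-=\varrho^{-1}/H$. Then $\mp m\phi_\pm'$ is positive with positive derivative. Extend it smoothly to $(0,\varrho_0]$, keeping both properties, so that it is a multiple of $\varrho^5$ near $0$. For $\phi_-$ choose the extension so small that $\int_0^{\varrho_0}\phi_-'<\phi_-(\varrho_0)$. Integrating gives positive functions $\phi_\pm$, and we set $\Theta_\pm=H\phi_\pm$.
\end{proof}

\section{Some auxiliary results}\label{app:aux}

Write $|\cdot|_j$ for the parabolic H\"older norm of order $j+\frac12$.

\begin{lemma}\label{lem:fold}
Let $\mathcal P=\partial_t-a^{ik}\partial_i\partial_k-b^i\partial_i-b^0$ be uniformly parabolic, with smooth coefficients, on a cylinder centered on $\{y=0\}$, where $y$ is the first coordinate. Assume that $\mathcal P$ commutes with $y\mapsto-y$. Let $w$ and $\epsilon$ be smooth and even in $y$, and suppose
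\[
 \mathcal Pw+\frac{2a^{11}+\epsilon}y\,w_y=E .
\]
If $|\epsilon|_{j+2}$ is small enough, then on the cylinder of half the size $|w|_{j+4}$ is at most $C(\sup|w|+|E|_{j+2})$. The constants depend only on $j$, the cylinder, and bounds for the coefficients.
\end{lemma}

\begin{proof}
Put $u=w_y/y$. We have $y^{-1}\partial_y(w_{yy}-2w_y/y)=u_{yy}$. Applying $y^{-1}\partial_y$ to the equation therefore expresses $\mathcal Pu$ as $E_y/y-\epsilon u_y/y$, plus terms with smooth coefficients that involve at most one spatial derivative of $u$ or two of $w$.

For even functions $|u_y/y|_j\le C|u|_{j+2}$, so the term with $\epsilon$ can be absorbed in the Schauder estimate for $u$. On nested cylinders we get
\[
 |u|_{j+2}\le C(|w|_{j+2}+|E|_{j+2}),\qquad|w|_{j+4}\le C(|u|_{j+2}+\sup|w|+|E|_{j+2}),
\]
with constants polynomial in the inverse distance between the cylinders. Combine these, interpolate $|w|_{j+2}$ between $|w|_{j+4}$ and $\sup|w|$, and absorb by the usual iteration over cylinders.
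\end{proof}

\begin{lemma}\label{lem:baire}
Let $G:\R\to\R$ be continuous, and let $\R$ be a countable union of closed sets $\mathcal F_i$. Suppose each point of $\mathcal F_i$ has a neighborhood in $\mathcal F_i$ on which $G$ is strictly increasing. Then $G$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the closed set of points that have no neighborhood in $\R$ on which $G$ is strictly increasing. Suppose $\mathcal Z\ne\emptyset$. By Baire's theorem there is an open interval $I$ with $\emptyset\ne I\cap\mathcal Z\subset\mathcal F_i$ for some $i$. After shrinking $I$, the function $G$ is strictly increasing on $I\cap\mathcal Z$. By continuity it is also strictly increasing on the closure of each component of $I\setminus\mathcal Z$.

Any compact subinterval of $I$ that meets $\mathcal Z$ can be cut at its first and last points in $\mathcal Z$. It follows that $G$ is strictly increasing on $I$, a contradiction. So $\mathcal Z$ is empty.
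\end{proof}

\end{document}
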